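\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\cf}{{\rm cf}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\pcf}{{\rm pcf}}
\newcommand{\HOD}{{\rm HOD}}
\newcommand{\Ax}{{\rm Ax}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Proof}{\noindent{\sc Proof:}\quad}
\newcommand{\QED}[1]{\hfill$\blacksquare_{#1}$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{notation}[theorem]{Notation}

\title{SET THEORY WITH LITTLE CHOICE:\\ EXACTLY WHAT ON COFINALITY IS POSSIBLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

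\begin{abstract}
We prove in ZF+DC that if $\mu$ is a singular aleph and ${}^\omega\mu$ can be
well ordered, then $\mu^+$ is regular and not measurable. Nothing is assumed on
$\cf(\mu)$ or on cardinal arithmetic. This answers a question of Shelah. In his
theory ZF+DC+$\Ax_4$ it is the only nontrivial restriction on the cofinality
function: every pattern without two successive singular alephs is realized. In
the same theory we deduce that $\prod_{0<n<\omega}\aleph_n$ has cofinality less
than $\aleph_{\omega_4}$.
\end{abstract}

\centerline{\sc Annotated Content}
\medskip

\noindent{\bf \S0 Introduction}
\begin{quotation}
[The question, earlier work, the three theorems, and notation.]
\end{quotation}

\noindent{\bf \S1 From countable ladders to all ladders}
\begin{quotation}
[Given ladders on the ordinals of countable cofinality, we define a short ladder
on every other limit ordinal (\ref{ladder}). So a relativized HOD which contains
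the countable sequences of ordinals computes all cofinalities up to cardinality
(\ref{correct}).]
\end{quotation}

\noindent{\bf \S2 The successor of a singular}
\begin{quotation}
[We prove the main theorem. Since only ${}^\omega\mu$ is well ordered, we must
also exclude that the inner model's $\mu^+$ has countable cofinality.]
\end{quotation}

\noindent{\bf \S3 There are no other restrictions}
\begin{quotation}
[A symmetric collapse which adds no countable sequences realizes any admissible
pattern.]
\end{quotation}

\noindent{\bf \S4 The bound $\aleph_{\omega_4}$}
\begin{quotation}
[The inner model of \S1 may have many more cardinals than the universe, but its
pcf theory is enough to bound the cofinality of $\prod\aleph_n$.]
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

Which functions can be the cofinality function when only part of the axiom of
choice is kept? This is the general question of Shelah's [Sh 497], where it is
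motivated by Gitik's question on the sequence
$\langle\cf(\aleph_n):n<\omega\rangle$. Without countable choice there is much
freedom ([Gi1], [Gi2]). Even DC allows long intervals of singular alephs
([AHJ]), and it allows $\aleph_{\omega+1}$ to be measurable while
$|{\cal H}(\aleph_\omega)|=\aleph_\omega$ ([ApMg]). The main theorem of [Sh 497]
is a restriction: in ZF+DC, if $|{\cal H}(\mu)|=\mu>\cf(\mu)>\aleph_0$, then
$\mu^+$ is regular and not measurable.

Shelah later proposed, as the setting for combinatorics with little choice, the
theory ZF+DC+$\Ax_4$. Here $\Ax_4$ says that ${}^\omega\lambda$ can be well
ordered for every ordinal $\lambda$. In [Sh 835] he proves in this theory that
there is a proper class of regular alephs and that large enough successors of
singulars are not measurable. In [Sh 1005] he calls $\mu^+$ a {\em true
successor} if there is a sequence $\langle f_\alpha:\mu\le\alpha<\mu^+\rangle$
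of bijections $f_\alpha:\mu\to\alpha$. He obtains this for singular $\mu$ such
that $|\alpha|^{\aleph_0}<\mu$ for all $\alpha<\mu$. He asks ([Sh 1005, \S0],
question $(*)$) whether $\lambda^+$ is a true successor, or at least regular,
for the singular $\lambda$ lying between such a $\mu$ of countable cofinality
and $\mu^{\aleph_0}$. The answer is positive for every singular aleph.

\begin{theorem}[ZF+DC]\label{A}
If $\mu$ is a singular aleph and ${}^\omega\mu$ can be well ordered,
\underline{then} $\mu^+$ is a true successor. In particular $\mu^+$ is regular
and not measurable.
\end{theorem}

Here $\mu$ may itself be a successor aleph. The theorem from [Sh 497] quoted
above is a special case, since ${}^\omega\mu\subseteq{\cal H}(\mu)$ when
$\cf(\mu)>\aleph_0$. This inclusion also accounts for the contrast with [ApMg]:
it fails for $\mu=\aleph_\omega$, and once ${}^\omega\mu$ is well ordered the
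cofinality of $\mu$ no longer matters.

So under $\Ax_4$ no two successive alephs are singular. We show that nothing
more can be said. We describe the cofinality function by the $F$ for which
$\cf(\aleph_{\alpha+1})=\aleph_{F(\alpha)}$.

\begin{definition}
{\em A function $F$ from an initial segment of the ordinals to the ordinals is
{\em admissible} if for every $\alpha$ in its domain:
\begin{description}
\item[(a)] $F(\alpha)=\beta+1$ for some $\beta\le\alpha$ such that
$F(\beta)=\beta+1$;
\item[(b)] if $F(\alpha)\ne\alpha+1$, then $\alpha=\beta+1$ for some $\beta$
such that $F(\beta)=\beta+1$.
\end{description}}
\end{definition}

Clause (a) says that the cofinality of a successor aleph is a regular successor
aleph. Clause (b) says that a singular successor aleph immediately follows a
regular successor aleph.

\begin{theorem}\label{B}
\begin{enumerate}
\item {\rm [ZF+DC+$\Ax_4$]} If there is no weakly inaccessible aleph,
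\underline{then} the function $F$ given by
$\cf(\aleph_{\alpha+1})=\aleph_{F(\alpha)}$ is admissible.
\item Assume $V=L$, $\Omega$ is the first inaccessible cardinal, and
$F:\Omega\to\Omega$ is admissible. \underline{Then} some generic extension has a
transitive model of ZF+DC+$\Ax_4$ of height $\Omega$, with no weakly
inaccessible aleph, in which $\cf(\aleph_{\alpha+1})=\aleph_{F(\alpha)}$ for
every $\alpha$.
\end{enumerate}
\end{theorem}

In particular this gives the full answer to Gitik's question in this theory.
The other aim of [Sh 497] was to find out how much of pcf theory survives.
Knowing that {\em all} successors of singulars are regular, we recover its best
known bound.

\begin{theorem}[ZF+DC+$\Ax_4$]\label{C}
The order $(\prod_{0<n<\omega}\aleph_n,\le)$ has a cofinal subset of cardinality
less than $\aleph_{\omega_4}$.
\end{theorem}

This is not just the ZFC theorem applied in an inner model. The models of \S3
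show that $\aleph_\omega$ need not be the $\aleph_\omega$ of any inner model
of ZFC.

We do not use the ranks and nice filters of [Sh 497]. Getting stationary sets
from a ladder system goes back to Solovay, and was done with weak choice by
Larson and Shelah [LrSh]. Counting ordinal definable stationary sets along a
short club is an idea from the ZFC theory of HOD, due to Woodin and used by
Goldberg [Go1], [Go2] to show that covering makes HOD correct about successors
of singulars. Lemma \ref{ladder} is a version of that argument which needs only
DC. Step C of \S2 is close in spirit to Silver's theorem and to the compactness
theorems for HOD in [BCGHP]. The model of \S3 is of the Feferman--L\'evy type,
and the last step of \S4 is Shelah's club guessing argument.

The general question for ZF+DC alone is not settled here. By [AHJ] the
restriction in \ref{B}(1) does not hold in that theory. We also say nothing on
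the problems of Woodin and Specker recalled in [Sh 497], which concern universes
where $\Ax_4$ fails.

\begin{notation}
{\em $S^\delta_\omega$ is the set of $\beta<\delta$ with $\cf(\beta)=\aleph_0$.
If $\cf(\delta)>\aleph_0$, a subset of $\delta$ is {\em stationary} when it
meets every club of $\delta$. The intersection of two clubs is then a club, in
ZF.

For any set $w$, $\HOD_w$ is the class of sets hereditarily definable from
ordinals and $w$. It is an inner model of ZFC, with a well ordering definable
from $w$. Cardinalities, cofinalities and stationarity refer to the universe
unless a superscript names a model. We use freely that under DC every successor
aleph has uncountable cofinality.}
\end{notation}

\section{From countable ladders to all ladders}

Without choice the club filter need not be normal. The following weak form of
pressing down is all that we need.

\begin{claim}[DC]\label{fodor}
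Assume $\cf(\delta)>\aleph_0$, $\xi<\delta$, and $f(\beta)<\beta$ for every
$\beta\in S^\delta_\omega\setminus\xi$. \underline{Then} for some $\eta<\delta$
the set $\{\beta\in S^\delta_\omega\setminus\xi:f(\beta)<\eta\}$ is stationary.
\end{claim}

\Proof Assume not. By DC choose ordinals $\eta_n<\delta$ and clubs
$C_n\subseteq\delta$ such that $\eta_0=\xi$ and
\begin{description}
\item[(i)] $C_n$ is disjoint from
$\{\beta\in S^\delta_\omega\setminus\xi:f(\beta)<\eta_n\}$, and
$C_{n+1}\subseteq C_n$;
\item[(ii)] $\eta_n<\eta_{n+1}\in C_n$.
\end{description}
Then $\beta=\sup_n\eta_n$ belongs to $S^\delta_\omega\setminus\xi$ and to every
$C_n$. So $f(\beta)\ge\eta_n$ for all $n$, contradicting $f(\beta)<\beta$.
\QED{\ref{fodor}}

\begin{lemma}[DC]\label{ladder}
Assume $\cf(\delta)>\aleph_0$, $\partial$ is an infinite aleph, and
$\bar u=\langle u_\beta:\beta\in S^\delta_\omega\rangle$, where $u_\beta$ is an
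unbounded subset of $\beta$ of order type at most $\partial$. \underline{Then}
we can define from $\delta$ and $\bar u$ a club $e$ of $\delta$ with
$|e|\le\cf(\delta)+\partial$.
\end{lemma}

\Proof For $\xi<\eta<\delta$ let
\[T(\xi,\eta)=\{\beta\in S^\delta_\omega:u_\beta\cap[\xi,\eta)\ne\emptyset\}.\]
For every $\xi<\delta$ there is $\eta\in(\xi,\delta)$ such that $T(\xi,\eta)$ is
stationary.

\noindent[Why? Apply \ref{fodor} to the function
$\beta\mapsto\min(u_\beta\setminus\xi)$ on
$S^\delta_\omega\setminus(\xi+1)$.]

Define an increasing continuous sequence of ordinals $\xi_\alpha$ as follows.
Let $\xi_0=0$. If $\xi_\alpha<\delta$, let $\xi_{\alpha+1}$ be the least $\eta$
such that $T(\xi_\alpha,\eta)$ is stationary. We reach $\xi_\tau=\delta$ at some
limit ordinal $\tau$. The set $e=\{\xi_\alpha:\alpha<\tau\}$ is a club of
$\delta$, definable from $\delta$ and $\bar u$.

To bound $|\tau|$, fix a club $C$ of $\delta$ of order type $\cf(\delta)$. For
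$\alpha<\tau$ let
\[\beta_\alpha=\min\big(C\cap T(\xi_\alpha,\xi_{\alpha+1})\big),\qquad
\zeta_\alpha=\otp(u_{\beta_\alpha}\cap\xi_\alpha).\]
The $\zeta_\alpha$-th member of $u_{\beta_\alpha}$ lies in
$[\xi_\alpha,\xi_{\alpha+1})$, and these intervals are pairwise disjoint. So
$\alpha\mapsto(\beta_\alpha,\zeta_\alpha)$ is a one-to-one map of $\tau$ into
$C\times\partial$. \QED{\ref{ladder}}

Note that $C$ is used only to count. It does not enter the definition of $e$.

\begin{conclusion}[DC]\label{correct}
Let $H=\HOD_w$.
\begin{enumerate}
\item If $\delta$ is a limit ordinal and ${}^\omega\delta\subseteq H$,
\underline{then} $|\cf^H(\delta)|=\cf(\delta)$.
\item If $\mu$ is a singular aleph, $\delta=(\mu^+)^H$ and
${}^\omega\delta\subseteq H$, \underline{then} $\delta=\mu^+$.
\end{enumerate}
\end{conclusion}

\Proof 1) This is clear if $\cf(\delta)=\aleph_0$. Otherwise, for
$\beta\in S^\delta_\omega$ let $u_\beta$ be the first unbounded subset of
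$\beta$ of order type $\omega$ in the well ordering of $H$. Then $\bar u$ is
ordinal definable from $w$. So the club $e$ given by \ref{ladder} for
$\partial=\aleph_0$ belongs to $H$. Hence
$\cf(\delta)\le\cf^H(\delta)\le\otp(e)$, while $|e|\le\cf(\delta)$.

2) As $\delta$ is regular in $H$, part (1) gives $|\delta|=\cf(\delta)$. So
$|\delta|$ is regular, and thus $|\delta|\ne\mu$. Since $\mu<\delta\le\mu^+$, we
get $\delta=\mu^+$. \QED{\ref{correct}}

The same argument applies to the weaker axiom $\Ax_{4,\lambda,\partial}$ of
[Sh 1005]. It says that there is a well orderable
${\cal S}\subseteq[\lambda]^{<\partial}$ such that every countable subset of
$\lambda$ is included in a member of ${\cal S}$.

\begin{conclusion}[DC]\label{partial}
If $\mu>\partial$ is a singular aleph and $\Ax_{4,\mu^+,\partial}$ holds,
\underline{then} $\mu^+$ is a true successor.
\end{conclusion}

\Proof For $\beta\in S^{\mu^+}_\omega$ let $u_\beta=u\cap\beta$, where $u$ is
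the first member of ${\cal S}$ with $\sup(u\cap\beta)=\beta$. Let
$H=\HOD_{\bar u}$ and $\delta=(\mu^+)^H$, and suppose $\delta<\mu^+$. Then
$\cf(\delta)<\mu$, because $\mu$ is singular. Either $u_\delta$ or the club of
\ref{ladder} is an unbounded subset of $\delta$ in $H$ of cardinality less than
$\mu$. This contradicts the regularity of $\delta$ in $H$. So $\delta=\mu^+$,
and the required sequence of bijections exists in $H$. \QED{\ref{partial}}

\section{The successor of a singular}

\begin{observation}[ZF]\label{true}
A true successor $\mu^+$ is regular and not measurable.
\end{observation}

\Proof Let $\langle f_\alpha:\mu\le\alpha<\mu^+\rangle$ be a witness. If
$A\subseteq[\mu,\mu^+)$ were unbounded and of cardinality at most $\mu$, then
$(\alpha,\eta)\mapsto f_\alpha(\eta)$ would map $A\times\mu$ onto $\mu^+$. So
$\mu^+$ is regular.

Suppose $U$ is a nonprincipal $\mu^+$-complete ultrafilter on $\mu^+$. For each
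$\xi<\mu^+$ there is a unique $\eta<\mu$ with
$\{\alpha:f_\alpha(\eta)=\xi\}\in U$. The map $\xi\mapsto\eta$ is one-to-one,
which is absurd. \QED{\ref{true}}

We shall apply the following theorem of Shelah inside an inner model. It is the
existence of an increasing sequence with strongly increasing subsequences, for
the ideal of bounded sets; see [Sh-g, Ch.\ II, \S1] or [AbMg, \S2].

\begin{fact}[ZFC]\label{scale}
Let $\mu>\kappa=\cf(\mu)$, and let $\langle\mu_i:i<\kappa\rangle$ be an
increasing sequence of cardinals above $\kappa$ with limit $\mu$. There are
$g_\beta\in\prod_{i<\kappa}\mu_i^+$ for $\beta<\mu^+$ such that:
\begin{description}
\item[(a)] if $\beta<\beta'$, then $g_\beta(i)<g_{\beta'}(i)$ for all large
enough $i<\kappa$;
\item[(b)] if $B\subseteq\mu^+$ is unbounded and $\nu\in(\kappa,\mu)$ is
regular, then there are $B'\subseteq B$ of order type $\nu$ and $i_0<\kappa$
such that $\langle g_\beta(i):\beta\in B'\rangle$ is strictly increasing for
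every $i\in[i_0,\kappa)$.
\end{description}
\end{fact}

\noindent{\sc Proof of Theorem \ref{A}:}\quad Let $w$ be a well ordering of
${}^\omega\mu$ and let $H=\HOD_w$, so that ${}^\omega\mu\subseteq H$. Let
$\delta=(\mu^+)^H$. It suffices to prove $\delta=\mu^+$, for then $H$ contains a
sequence witnessing that $\mu^+$ is a true successor, and \ref{true} applies.
\medskip

\noindent\underline{Step A:} It suffices to prove $\cf(\delta)>\aleph_0$.

If $0<\beta<\delta$, then $H$ has a map of $\mu$ onto $\beta$, so
${}^\omega\beta\subseteq H$. Hence $\cf(\delta)>\aleph_0$ implies
${}^\omega\delta\subseteq H$, and then $\delta=\mu^+$ by \ref{correct}(2).

So assume toward a contradiction that
$\bar\gamma=\langle\gamma_n:n<\omega\rangle$ is increasing and cofinal in
$\delta$.
\medskip

\noindent\underline{Step B:} The case $\cf(\mu)=\aleph_0$.

Then $\cf^H(\mu)=\aleph_0$. By K\"onig's theorem $H$ has a one-to-one map
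$k:\delta\to{}^\omega\mu$. The sequence $\langle k(\gamma_n):n<\omega\rangle$ is
coded by a member of ${}^\omega\mu$, so it belongs to $H$. Hence
$\bar\gamma\in H$, contradicting the regularity of $\delta$ in $H$.
\medskip

\noindent\underline{Step C:} The case $\cf(\mu)>\aleph_0$.

Let $\kappa=\cf^H(\mu)$. By \ref{correct}(1) we have $|\kappa|=\cf(\mu)<\mu$, so
$\mu$ is singular in $H$. Also $\cf(\kappa)=\cf(\mu)>\aleph_0$. In $H$ fix:
\begin{itemize}
\item an increasing continuous sequence $\langle\mu_i:i<\kappa\rangle$ of
cardinals of $H$ above $\kappa$, with limit $\mu$;
\item a sequence $\langle g_\beta:\beta<\delta\rangle$ as in \ref{scale};
\item a sequence $\langle b_\zeta:\zeta<\mu\rangle$ of bijections
$b_\zeta:\zeta\to|\zeta|^H$.
\end{itemize}
Define $h(i)=\sup_n g_{\gamma_n}(i)$ for $i<\kappa$. Then:
\begin{description}
\item[$(*)_1$] $h(i)<(\mu_i^+)^H$, so $b_{h(i)}$ maps $h(i)$ one-to-one into
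$\mu_i$.
\end{description}
[Why? The sequence $\langle g_{\gamma_n}(i):n<\omega\rangle$ belongs to
${}^\omega\mu\subseteq H$, and $(\mu_i^+)^H$ is regular and uncountable in $H$.]
\begin{description}
\item[$(*)_2$] For each $\beta<\delta$ we have $g_\beta(i)<h(i)$ for all large
enough $i$. If $h'$ is defined in the same way from another increasing
$\omega$-sequence cofinal in $\delta$, then $h(i)=h'(i)$ for all large enough
$i$.
\end{description}
[Why? By \ref{scale}(a), since the two $\omega$-sequences interleave and
$\cf(\kappa)>\aleph_0$.]

For $\beta<\delta$ and $j<\kappa$ let
\[X_{\beta,j}=\{i<\kappa:g_\beta(i)<h(i)\mbox{ and }
b_{h(i)}(g_\beta(i))<\mu_j\},\]
and let $B_j=\{\beta<\delta:X_{\beta,j}\mbox{ is stationary in }\kappa\}$. Then:
\begin{description}
\item[$(*)_3$] $\langle B_j:j<\kappa\rangle\in H$.
\end{description}
[Why? By $(*)_2$, changing $\bar\gamma$ changes each $X_{\beta,j}$ only on a
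bounded set. So the sets $B_j$ do not depend on $\bar\gamma$. The other
parameters are in $H$, so the sequence is ordinal definable from $w$.]
\begin{description}
\item[$(*)_4$] $\delta=\bigcup_{j<\kappa}B_j$.
\end{description}
[Why? Fix $\beta<\delta$. By $(*)_1$, $(*)_2$ and the continuity of
$\langle\mu_i:i<\kappa\rangle$, for every large enough $i\in S^\kappa_\omega$
there is a least $f(i)<i$ with $i\in X_{\beta,f(i)}$. By \ref{fodor}, for some
$j<\kappa$ we have $f(i)<j$ on a stationary set. This set is included in
$X_{\beta,j}$.]

As $\delta$ is regular in $H$ and $\kappa<\delta$, by $(*)_3$ and $(*)_4$ there
is $j$ such that $B_j$ is unbounded in $\delta$.

We now count in the larger model $W=\HOD_{(w,\bar\gamma)}$, which satisfies ZFC,
includes $H$ and contains $h$. In $W$ the ordinal $\mu$ is a singular cardinal,
hence a limit cardinal. So $\nu=(|\mu_j|^+)^W$ is less than $\mu$. It is regular
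in $W$, hence in $H$, and $\nu>\kappa$. Apply \ref{scale}(b) in $H$ to $B_j$ and
$\nu$, getting $B'$ and $i_0$. For $\beta\in B'$ let
$i_\beta=\min(X_{\beta,j}\setminus i_0)$, which exists because $X_{\beta,j}$ is
stationary. The function
\[\beta\mapsto\big(i_\beta,\ b_{h(i_\beta)}(g_\beta(i_\beta))\big)\]
belongs to $W$ and maps $B'$ into $\kappa\times\mu_j$. It is one-to-one, since
for each $i\ge i_0$ the values $g_\beta(i)$, $\beta\in B'$, are distinct. But in
$W$ we have $|B'|=\nu>|\kappa\times\mu_j|$, a contradiction. \QED{\ref{A}}

\section{There are no other restrictions}

\noindent{\sc Proof of Theorem \ref{B}(1):}\quad The cofinality of
$\aleph_{\alpha+1}$ is regular and uncountable. As there is no weakly
inaccessible aleph, it is a regular successor aleph, and this is clause (a). If
$\aleph_{\alpha+1}$ is singular, then $\alpha>0$ by DC, and $\aleph_\alpha$ is
regular by \ref{A}. So $\aleph_\alpha$ is a regular successor aleph, and this is
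clause (b). \QED{\ref{B}(1)}

For the rest of the section assume $V=L$, let $\Omega$ be the first
inaccessible, and let $F:\Omega\to\Omega$ be admissible.

\begin{definition}
{\em
\begin{enumerate}
\item The increasing continuous sequence
$\langle\kappa_\alpha:\alpha<\Omega\rangle$ is defined by $\kappa_0=\aleph_0$
and
\[\kappa_{\alpha+1}=\begin{cases}
\kappa_\alpha^+&\mbox{if }F(\alpha)=\alpha+1,\\
\kappa_\alpha^{+\lambda},\mbox{ where }\lambda=\kappa_{F(\alpha)},
&\mbox{otherwise.}
\end{cases}\]
In the second case, by admissibility, $\lambda\le\kappa_\alpha$ are both
successor cardinals. So $\kappa_{\alpha+1}$ is then a limit cardinal of
uncountable cofinality $\lambda$. The sequence is cofinal in $\Omega$.
\item $J$ is the set of regular cardinals below $\Omega$ which are not of the
form $\kappa_\alpha$. For $\gamma\in J$, $\kappa(\gamma)$ is the largest
$\kappa_\alpha$ below $\gamma$. It is a successor cardinal.
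\item ${\mathbb Q}_\gamma$ is the set of partial functions from
$\kappa(\gamma)$ to $\gamma$ of size less than $\kappa(\gamma)$, ordered by
extension. It has cardinality $\gamma$.
\item $\bP$ is the countable support product of the ${\mathbb Q}_\gamma$,
$\gamma\in J$, and $G\subseteq\bP$ is generic over $L$. For a set $s\in L$ of
ordinals, $\bP_s$ consists of the conditions with support included in $s$, and
$G_s=G\cap\bP_s$.
\item A {\em support} is a countable $s\subseteq J$. Let $\cA$ be the set of
subsets of $\Omega$ which belong to $L[G_s]$ for some support $s$.
\item $N$ is the class of sets which are, in $L[G]$, hereditarily definable
from ordinals, members of $\cA$, and $\cA$ itself.
\end{enumerate}}
\end{definition}

The forcing $\bP$ is countably closed, so all supports and all countable
sequences of ordinals are in $L$. By the $\Delta$-system lemma it satisfies the
$\Omega$-c.c. The class $N$ is an inner model of ZF ([J, Ch.\ 13]).

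For a support $s$, the set $G_s$ is coded by a member of $\cA$, and every member
of $L[G_s]$ is ordinal definable from $G_s$. So $L[G_s]\subseteq N$, and every
member of $N$ is ordinal definable from $\cA$ and a single $G_s$. Call a pair
$z=(s,\xi)$, with $s$ a support and $\xi$ an ordinal, a {\em code}. Let $x_z$ be
the $\xi$-th set ordinal definable in $L[G]$ from $(\cA,G_s)$, in the canonical
enumeration. Thus every member of $N$ is some $x_z$.

\begin{claim}\label{sym}
\begin{enumerate}
\item If $p\in\bP$ forces a statement whose parameters are ordinals, $\cA$ and
$G_s$, \underline{then} $p\restriction s$ forces it.
\item Every set of ordinals in $N$ belongs to $L[G_s]$ for some support $s$.
\item $N$ is closed under $\omega$-sequences in $L[G]$, and
$N\models{\rm DC}+\Ax_4$.
\end{enumerate}
\end{claim}

\Proof 1) Consider the automorphisms of $\bP$ which, for each $\gamma\in J$ and
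$\xi<\kappa(\gamma)$, apply a permutation of $\gamma$ to the value at $\xi$ in
coordinate $\gamma$. They preserve each model $L[G_t]$, hence they preserve
$\cA$. If $q$ extends $p\restriction s$, one of them is trivial on $s$ and moves
$p$ to a condition compatible with $q$. So $q$ cannot force the negation.

2) By (1).

3) Let $\langle x_{z_n}:n<\omega\rangle$ be a sequence of members of $N$, where
the codes $z_n=(s_n,\xi_n)$ are chosen in $L[G]$. The sequence of codes is in
$L$, and $s=\bigcup_ns_n$ is a support. So the given sequence is ordinal
definable from $(\cA,G_s)$, and it belongs to $N$. As $L[G]$ satisfies choice,
$N$ satisfies DC. Finally, $\Ax_4$ holds because all $\omega$-sequences of
ordinals are constructible. \QED{\ref{sym}}

\begin{claim}\label{split}
Assume $\kappa_\alpha$ is regular in $L$ and $s$ is a support. Let
$s_0=s\cap\kappa_{\alpha+1}$. \underline{Then}
$|\bP_{s_0}|^L<\kappa_{\alpha+1}$, and every function from $\kappa_\alpha$ to
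the ordinals in $L[G_s]$ belongs to $L[G_{s_0}]$.
\end{claim}

\Proof Work in $L$. There is a regular
$\sigma\in[\kappa_\alpha,\kappa_{\alpha+1})$ with $s_0\subseteq\sigma$.

\noindent[Why? If $\kappa_{\alpha+1}=\kappa_\alpha^+$, take
$\sigma=\kappa_\alpha$. Otherwise $\kappa_{\alpha+1}$ is a limit cardinal of
uncountable cofinality.]

By GCH, $|\bP_{s_0}|\le\sigma$. For $\gamma\in s\setminus s_0$ we have
$\kappa(\gamma)\ge\kappa_{\alpha+1}>\sigma$, so $\bP_{s\setminus s_0}$ is closed
under decreasing sequences of length $\sigma$. Now apply Easton's lemma
([J, Lemma 15.19]) to $\bP_s\cong\bP_{s_0}\times\bP_{s\setminus s_0}$.
\QED{\ref{split}}

\begin{claim}\label{cards}
In $N$, for every $\alpha<\Omega$, we have $\aleph_\alpha=\kappa_\alpha$ and
$\cf(\aleph_{\alpha+1})=\aleph_{F(\alpha)}$. No aleph below $\Omega$ is weakly
inaccessible in $N$.
\end{claim}

\Proof Each $\gamma\in J$ is collapsed to $\kappa(\gamma)$ in
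$L[G_{\{\gamma\}}]\subseteq N$. So every aleph of $N$ below $\Omega$ is some
$\kappa_\alpha$.

Let $\kappa_\beta$ be regular in $L$, and suppose that it is singular in $N$.
Then $\cf^N(\kappa_\beta)=\kappa_\alpha$ for some $\alpha<\beta$, and
$\kappa_\alpha$ is regular in $L$. By \ref{sym}(2) and \ref{split}, a cofinal
map $\kappa_\alpha\to\kappa_\beta$ is added to $L$ by a forcing of size less
than $\kappa_{\alpha+1}\le\kappa_\beta$. This is impossible. So $\kappa_\beta$
is a regular aleph in $N$.

Next let $F(\alpha)\ne\alpha+1$, so that $\kappa_\alpha$ is regular in $L$. A
map in $N$ of $\kappa_\alpha$ onto $\kappa_{\alpha+1}$ would again be added by a
forcing of size less than $\kappa_{\alpha+1}$, which is impossible. So
$\kappa_{\alpha+1}$ is an aleph in $N$. Its cofinality in $L$ is
$\kappa_{F(\alpha)}$, which remains regular in $N$.

Lastly, for limit $\alpha<\Omega$, $\kappa_\alpha$ is a limit of alephs of $N$.
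It is singular already in $L$, by the choice of $\Omega$. \QED{\ref{cards}}

\begin{claim}\label{power}
For every $\alpha<\Omega$, the set $V_\alpha^N$ has cardinality less than
$\Omega$ in $L[G]$.
\end{claim}

\Proof By induction on $\alpha$. The limit case holds because $\Omega$ is
regular in $L[G]$.

Assume the claim for $\alpha$. By the $\Omega$-c.c.\ there is a set $Z\in L$ of
codes with $|Z|^L<\Omega$ and $V^N_\alpha\subseteq\{x_z:z\in Z\}$. Choose
$\theta<\Omega$ which includes the supports of all members of $Z$. Let
$X\in N$ be a subset of $V_\alpha^N$, say $X=x_y$ with $y=(t,\xi)$. Define
\[R_y=\{(p,z)\in\bP_\theta\times Z:\ p\cup q\Vdash\dot x_z\in\dot x_y
\mbox{ for some }q\in G_{t\setminus\theta}\}.\]
Then $R_y\in L[G_{t\setminus\theta}]$, and by \ref{sym}(1)
\[X=\{x_z:(p,z)\in R_y\mbox{ for some }p\in G_\theta\}.\]
So it suffices to bound the number of sets $R_y$. Choose $\beta$ such that
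$\kappa_\beta$ is regular in $L$ and $\kappa_\beta\ge|\bP_\theta\times Z|^L$. By
\ref{split}, every $R_y$ belongs to $L[G_{\kappa_{\beta+1}}]$. In this model
$\Omega$ is inaccessible, so $\bP_\theta\times Z$ has fewer than $\Omega$
subsets there. \QED{\ref{power}}

\noindent{\sc Proof of Theorem \ref{B}(2):}\quad By \ref{power} and the
regularity of $\Omega$ in $L[G]$, no function in $N$ maps a member of
$V^N_\Omega$ cofinally into $\Omega$. So $V_\Omega^N\models{\rm ZF}$. By
\ref{sym}(3) it satisfies DC and $\Ax_4$, and by \ref{cards} it has the required
cofinality function. \QED{\ref{B}(2)}

\section{The bound $\aleph_{\omega_4}$}

We use the following theorems of Shelah; see [Sh-g] or [AbMg].

\begin{fact}[ZFC]\label{pcf}
Let $\ga$ be a nonempty set of regular cardinals with $|\ga|<\min\ga$.
\begin{enumerate}
\item $\pcf(\ga)$ has a largest member. It is at least $\sup\ga$, and it is the
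least size of a cofinal subset of $(\prod\ga,\le)$.
\item {\rm (No holes.)} If $\otp(\ga)=\omega$, $\theta$ is regular and
$\sup\ga<\theta\le\max\pcf(\ga)$, then $\theta=\cf(\prod_n\lambda_n/U)$ for some
uncountable regular $\lambda_n<\sup\ga$ and some ultrafilter $U$ on $\omega$.
\item {\rm (Localization.)} If $\gb\subseteq\pcf(\ga)$, $|\gb|<\min\gb$ and
$\theta\in\pcf(\gb)$, then $\theta\in\pcf(\gb')$ for some $\gb'\subseteq\gb$
with $|\gb'|\le|\ga|$.
\item If $\mu>\cf(\mu)>\aleph_0$, then some club $D$ of $\mu$, consisting of
cardinals, satisfies $\max\pcf\{\nu^+:\nu\in D\}=\mu^+$.
\item {\rm (Club guessing.)} There are clubs $c_\alpha\subseteq\alpha$ of order
type $\omega_1$, for $\alpha<\omega_3$ of cofinality $\omega_1$, such that every
club of $\omega_3$ includes some $c_\alpha$.
\end{enumerate}
\end{fact}

In this section we assume ZF+DC+$\Ax_4$. Let $\Theta$ be the least ordinal which
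does not embed into ${}^\omega\aleph_{\omega_4}$. Let $w$ well order
${}^\omega\Theta$, and let $H=\HOD_w$. The symbols $\aleph_\beta$ always denote
the alephs of the universe. The sequence
$\langle\aleph_\beta:\beta\le\omega_4\rangle$ is ordinal definable, so it
belongs to $H$. As $H$ contains all reals, $\omega_1^H=\omega_1$. By
\ref{correct} and \ref{A}:
\begin{description}
\item[$(\oplus)_1$] if $\theta<\Theta$ is regular in $H$, then
$\cf(\theta)=|\theta|$;
\item[$(\oplus)_2$] if $\beta<\omega_4$ is a limit ordinal, then
$\aleph_{\beta+1}=(\aleph_\beta^+)^H$, and $\aleph_{\beta+1}$ is regular.
\end{description}

For a countable sequence or set $\bar\delta$ of ordinals of uncountable
cofinality, let $m(\bar\delta)$ be the least cardinality of a cofinal subset of
$(\prod\bar\delta,\le)$. This makes sense by $\Ax_4$.

\begin{observation}\label{m}
\begin{enumerate}
\item Let $\bar\delta=\langle\delta_n:n<\omega\rangle$ with
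$\cf(\delta_n)>\aleph_0$, and let $\gb=\{\cf(\delta_n):n<\omega\}$.
\underline{Then} $m(\bar\delta)=m(\gb)$. Also, if $U$ is an ultrafilter on
$\omega$ and $U'$ is its image under $n\mapsto\cf(\delta_n)$, then $\prod\gb/U'$
embeds cofinally into $\prod\bar\delta/U$.
\item If $\gb\subseteq\aleph_{\omega_4}$ is a nonempty countable set of
uncountable regular cardinals of $H$, \underline{then}
$m(\gb)=|\max\pcf^H(\gb)|$.
\end{enumerate}
\end{observation}

\Proof 1) By countable choice fix increasing cofinal maps
$k_n:\cf(\delta_n)\to\delta_n$. For $f\in\prod\gb$ let
$\Phi(f)(n)=k_n(f(\cf(\delta_n)))$. Then $\Phi$ is an order embedding, both
pointwise and modulo the ultrafilters. For $g\in\prod\bar\delta$ there is a
least $f\in\prod\gb$ with $\Phi(f)\ge g$, because the members of $\gb$ are
regular and uncountable. Both assertions follow.

2) The product $\prod\gb$ is the same in $H$ and in the universe, and
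$\theta=\max\pcf^H(\gb)$ is less than $\Theta$. By \ref{pcf}(1),
$m(\gb)\le|\theta|$. Some ultraproduct of $\gb$ has a cofinal increasing
sequence of length $\theta$. So $m(\gb)\ge\cf(\theta)$, which is $|\theta|$ by
$(\oplus)_1$. \QED{\ref{m}}

\noindent{\sc Proof of Theorem \ref{C}:}\quad Let $\ga$ be the set of regular
alephs $\aleph_n$ with $0<n<\omega$. It belongs to $H$, and it is infinite by
\ref{A}. By \ref{m}(1) we have to prove $m(\ga)<\aleph_{\omega_4}$. Assume not.
Then $\max\pcf^H(\ga)\ge\aleph_{\omega_4}$ by \ref{m}(2). Let $\Lambda$ be the
set of limit ordinals below $\omega_4^H$, and note that
$\omega_4^H\le\omega_4$.
\medskip

\noindent\underline{Step A:} For every $\beta\in\Lambda$, some member of
$\pcf^H(\ga)$ has cardinality $\aleph_{\beta+1}$.

Apply \ref{pcf}(2) in $H$ to $\theta=\aleph_{\beta+1}$, getting
$\langle\lambda_n:n<\omega\rangle$ and $U$. Each $\cf(\lambda_n)$ belongs to
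$\ga$, and the map $n\mapsto\cf(\lambda_n)$ belongs to $H$. Let $U'\in H$ be the
image of $U$ under this map, regarded as an ultrafilter on $\ga$, and let
$\theta'=\cf^H(\prod\ga/U')$. Both ultraproducts are the same in $H$ and in the
universe. So by \ref{m}(1), $\cf(\theta')=\cf(\theta)$. Now $(\oplus)_1$ and
$(\oplus)_2$ give $|\theta'|=\aleph_{\beta+1}$.
\medskip

Let $\theta_\beta$ be the least member of $\pcf^H(\ga)$ of cardinality
$\aleph_{\beta+1}$. For countable nonempty $b\subseteq\Lambda$, define the
ordinal $r(b)$ by
\[\aleph_{r(b)}=m(\{\aleph_{\beta+1}:\beta\in b\})
=m(\{\theta_\beta:\beta\in b\}).\]
The second equality holds by \ref{m}(1), since
$\cf(\theta_\beta)=\aleph_{\beta+1}$. Put $r(\emptyset)=0$. The function $r$ is
monotone. Both $r$ and $\langle\theta_\beta:\beta\in\Lambda\rangle$ are ordinal
definable from $w$, so they belong to $H$. The point is that the two
descriptions of $r$ agree on countable sets: we use the first for an upper bound
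and the second for a lower bound.
\medskip

\noindent\underline{Step B:} If $\gamma<\omega_4^H$ and
$\cf^H(\gamma)>\aleph_0$, there is a club $C\in H$ of $\gamma$, included in
$\Lambda$, such that $r(b)\le\gamma+1$ for every countable $b\subseteq C$.

Apply \ref{pcf}(4) in $H$ to $\mu=\aleph_\gamma$, getting $D$. Let
$C=\{\beta\in\Lambda\cap\gamma:\aleph_\beta\in D\}$. By $(\oplus)_2$, for
countable nonempty $b\subseteq C$,
\[\max\pcf^H\{\aleph_{\beta+1}:\beta\in b\}\le(\aleph_\gamma^+)^H
=\aleph_{\gamma+1}.\]
Now use \ref{m}(2).
\medskip

\noindent\underline{Step C:} If $X\in H$ is a subset of $\Lambda$ of order type
$\omega_1$, then $r(b)\ge\sup X$ for some countable $b\subseteq X$.

Let $\gb=\{\theta_\beta:\beta\in X\}\subseteq\pcf^H(\ga)$. By \ref{pcf}(1),
$\max\pcf^H(\gb)\ge\aleph_{\sup X}$. By \ref{pcf}(3) in $H$, this maximum
belongs to $\pcf^H\{\theta_\beta:\beta\in b\}$ for some countable
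$b\subseteq X$. Now use \ref{m}(2).
\medskip

\noindent\underline{Step D:} We reach a contradiction, working in $H$. In this
step $\omega_3$ and $\omega_4$ are those of $H$.

Let the sets $c_\alpha$ be as in \ref{pcf}(5). Choose an increasing continuous
sequence $\langle\gamma_\xi:\xi<\omega_3\rangle$ in $\Lambda$ with the following
property. Write $b_{\alpha,\xi}=\{\gamma_\eta:\eta\in c_\alpha,\ \eta\le\xi\}$
for $\xi<\alpha$, a countable set. We demand:
\begin{description}
\item[$(*)$] if $\xi<\alpha$ and $r(b_{\alpha,\xi})<\omega_4$, then
$r(b_{\alpha,\xi})<\gamma_{\xi+1}$.
\end{description}
This is possible because for each $\xi$ there are only $\omega_3$ demands. Let
$\gamma=\sup_\xi\gamma_\xi<\omega_4$, and let $C\subseteq\gamma$ be given by
Step B. The set $\{\xi<\omega_3:\gamma_\xi\in C\}$ is a club, so it includes
some $c_\alpha$. Then $X=\{\gamma_\eta:\eta\in c_\alpha\}$ is a subset of $C$ of
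order type $\omega_1$, with supremum $\gamma_\alpha$.

By Step C and monotonicity, $r(b_{\alpha,\xi})\ge\gamma_\alpha$ for some
$\xi<\alpha$. By Step B, $r(b_{\alpha,\xi})\le\gamma+1<\omega_4$. So by $(*)$,
$r(b_{\alpha,\xi})<\gamma_{\xi+1}<\gamma_\alpha$, a contradiction.
\QED{\ref{C}}

\noindent{\sc Concluding Remark:} In ZFC one passes from Theorem \ref{C} to
$\aleph_\omega^{\aleph_0}<\aleph_{\omega_4}+(2^{\aleph_0})^+$ by using a
bijection $\alpha\to|\alpha|$ chosen for every $\alpha<\aleph_\omega$. Such a
choice need not exist here, and we do not know whether this inequality follows
from ZF+DC+$\Ax_4$.

\bigskip
\centerline{\sc REFERENCES}
\begin{description}
\item[\mbox{[AbMg]}] U.~Abraham, M.~Magidor, {\em Cardinal arithmetic}, in
{\bf Handbook of Set Theory}, Springer, 2010.
\item[\mbox{[AHJ]}] A.~Apter, J.~Henle, S.~Jackson, {\em The calculus of
partition sequences, changing cofinalities, and a question of Woodin},
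Transactions of the AMS, 352(2000):969--1003.
\item[\mbox{[ApMg]}] A.~Apter, M.~Magidor, {\em Instances of dependent choice
and the measurability of $\aleph_{\omega+1}$}, Annals of Pure and Applied Logic,
74(1995):203--219.
\item[\mbox{[BCGHP]}] T.~Benhamou, J.~Cummings, G.~Goldberg, Y.~Hayut,
A.~Poveda, {\em Compactness phenomena in HOD and the optimality of Magidor's
covering theorem}, arXiv:2608.24190.
\item[\mbox{[Gi1]}] M.~Gitik, {\em All uncountable cardinals can be singular},
Israel J. of Mathematics, 35(1980):61--88.
\item[\mbox{[Gi2]}] M.~Gitik, {\em Regular cardinals in models of ZF},
Transactions of the AMS, 290(1985):41--68.
\item[\mbox{[Go1]}] G.~Goldberg, {\em A note on Woodin's HOD dichotomy},
arXiv:2102.05463.
\item[\mbox{[Go2]}] G.~Goldberg, {\em Strongly compact cardinals and ordinal
definability}, arXiv:2107.00513.
\item[\mbox{[J]}] T.~Jech, {\bf Set Theory}, third edition, Springer, 2003.
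\item[\mbox{[LrSh]}] P.~Larson, S.~Shelah, {\em Splitting stationary sets from
weak forms of choice}, Mathematical Logic Quarterly, 55(2009):299--306.
\item[\mbox{[Sh-g]}] S.~Shelah, {\bf Cardinal Arithmetic}, Oxford Logic Guides
29, Oxford University Press, 1994.
\item[\mbox{[Sh 497]}] S.~Shelah, {\em Set theory without choice: not everything
on cofinality is possible}, Archive for Mathematical Logic, 36(1997):81--125.
\item[\mbox{[Sh 835]}] S.~Shelah, {\em PCF without choice}, arXiv:math/0510229.
\item[\mbox{[Sh 1005]}] S.~Shelah, {\em ZF+DC+AX$_4$}, arXiv:1411.7164.
\end{description}

\end{document}
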